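\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[margin=31mm]{geometry}
\renewcommand{\baselinestretch}{1.1}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\DeclareMathOperator{\ART}{ART}

\begin{document}

\title{\bf Unsplittable Necklaces via Entropy Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A word is \emph{$k$-splittable} if at most $k$ cuts divide it into pieces that two people can share so that each receives the same number of copies of every letter. The $1$-splittable words are the abelian squares, which are known to be avoidable on four letters. For $k\geq2$, it has been open whether any finite alphabet suffices. We prove that some infinite word on $k+\Oh(\log k)$ letters has no $k$-splittable factor. At least $k+1$ letters are needed. We then prove that abelian squares can be avoided when each letter must be taken from its own list of constant size. Finally we show that, for large $q$, the abelian repetition threshold for $q$ letters is at most $1+\frac{1}{q-16}$; the known lower bound is $1+\frac{1}{q-3}$. The proofs adapt the entropy-compression method, as used by Dujmovi\'c, Joret, Kozik and Wood for nonrepetitive colouring, to forbidden configurations whose probability is only polynomially small in their length.
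\end{abstract}

\section{Introduction}

Two words\footnote{A \emph{factor} of a word is a block of consecutive letters. We write $[n]:=\{1,\dots,n\}$, and $\log$ has base $2$.} are \emph{anagrams} if one is a rearrangement of the other. Equivalently, they have the same \emph{Parikh vector}, where the Parikh vector $\Psi(x)$ lists the number of occurrences of each letter in $x$. An \emph{abelian square} is a nonempty word whose two halves are anagrams.

Thue~\cite{Thue} constructed an infinite word on three letters in which no two adjacent factors are equal. In 1961, Erd\H{o}s~\cite{Erdos} asked whether abelian squares can be avoided as well. This was achieved with 25 letters by Evdokimov~\cite{Evdokimov}, with five by Pleasants~\cite{Pleasants}, and with four, which is optimal, by Ker\"anen~\cite{Keranen}.

For ordinary repetitions, such explicit constructions are complemented by flexible probabilistic arguments. One of the most effective is the entropy-compression method of Moser and Tardos~\cite{MT}, developed for words by Grytczuk, Kozik and Micek~\cite{GKM} and for graphs by Dujmovi\'c, Joret, Kozik and Wood~\cite{DJKW}. Letters are chosen at random, and half of each repetition is erased as soon as it appears. The erased half can be recovered from the other half, so a very long run would compress its own random input. This argument does not transfer directly to anagrams. Over a fixed alphabet, knowing that a word of length $\ell$ is an anagram of a given word saves only $\Oh(\log\ell)$ bits, while the presence of short repetitions makes the bookkeeping cost linear in $\ell$.

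We overcome this by arranging that each random choice is responsible only for a limited range of lengths. This yields extensions of the solution to Erd\H{o}s's problem in three directions: more cuts, lists, and fractional exponents.

\subsection{Necklaces}

A nonempty word is \emph{$k$-splittable} if it can be written as $v_0v_1\cdots v_k$, where the \emph{pieces} $v_i$ may be empty, so that
$$\sigma_0\Psi(v_0)+\dots+\sigma_k\Psi(v_k)=0$$
for some signs $\sigma_i\in\{-1,1\}$. Let $g(k)$ be the least number of letters in an infinite word with no $k$-splittable factor. Ker\"anen's theorem says that $g(1)=4$.

The necklace theorem of Goldberg and West~\cite{GW} (see also \cite{AW}) states that a nonempty word on $k$ letters is $k$-splittable whenever each letter occurs an even number of times. Every infinite word on $k$ letters has such a factor, by the pigeonhole principle. Hence
$$g(k)\geq k+1\enspace.$$

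Alon, Grytczuk, Laso\'n and Micha{\l}ek~\cite{AGLM} proved that the real line has a measurable $(k+3)$-colouring in which no interval can be fairly split by $k$ cuts. They raised the corresponding problem for the integers, where $k+3$ is again the natural guess; see also \cite{Grytczuk}. Their proof uses Baire category and gives no bound in the discrete setting. As far as we know, it has remained open whether $g(k)$ is finite for any $k\geq2$. The closest result is by D\k{e}bski, Grytczuk, Pawlik, Przyby{\l}o and \'Sleszy\'nska-Nowak~\cite{Tangrams}. They avoid, with $\Theta(\log k)$ letters, the much smaller family of words whose pieces can be assembled into two \emph{identical} words. Our main result shows that $g(k)$ is always finite and determines it asymptotically.

\begin{theorem}
\label{thm:Necklace}
For every $k\geq2$, there is an infinite word on $k+\Oh(\log k)$ letters with no $k$-splittable factor. Thus
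$$g(k)=(1+o(1))\,k\enspace.$$
\end{theorem}

We do not decide whether $g(k)=k+3$. In the proof, the frequency of each letter is perturbed randomly at every scale. The count of parameters against constraints is a quantitative form of the genericity argument in \cite{AGLM}. The use of random bumps at all scales is in the spirit of the snowflake embeddings of Naor and Neiman~\cite{NN}. Short factors are excluded by parity, an idea that also appears in \cite{Tangrams}.

\subsection{Lists}

A word $x_1\cdots x_n$ is \emph{chosen from} the lists $L_1,\dots,L_n$ if $x_i\in L_i$ for each $i$. Grytczuk, Przyby{\l}o and Zhu~\cite{GPZ} proved that a word with no two equal adjacent factors can be chosen from any lists of size four; see \cite{GKM} for a short proof. The known constructions for abelian squares iterate substitutions and do not accommodate lists. To our knowledge, no constant list size was known to suffice; see \cite{GPZ,WW} for background.

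\begin{theorem}
\label{thm:List}
There is a constant $q_0$ such that a word with no abelian square as a factor can be chosen from every sequence of lists of size at least $q_0$.
\end{theorem}

In the language of graph colouring, paths are anagram-free $q_0$-choosable.

\subsection{Repetition Threshold}

Consider a word $xyz$ in which $x$ is nonempty and $z$ is an anagram of $x$. Its \emph{exponent} is $|xyz|/|xy|$. For $q\geq4$, the \emph{abelian repetition threshold} $\ART(q)$ is the infimum of those $\alpha$ for which some infinite word on $q$ letters has no such factor of exponent at least $\alpha$. If one insists that $z=x$, then the threshold is $1+\frac1{q-1}$ for $q\geq5$. This is Dejean's conjecture~\cite{Dejean}, proved for large $q$ by Carpi~\cite{Carpi} and completed in \cite{CR,Rao}.

Much less is known in the abelian case. Cassaigne and Currie~\cite{CC} proved that $\ART(q)\to1$. Samsonov and Shur~\cite{SS} proved that $\ART(q)\geq1+\frac1{q-3}$ for $q\geq5$, and conjectured equality. Petrova and Shur~\cite{PS} refuted this for $6\leq q\leq10$, and proposed the value $1+\frac{1}{q-4}$ for $q\geq7$. We know of no earlier upper bound of the form $1+\Oh(1/q)$.

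\begin{theorem}
\label{thm:Threshold}
For all sufficiently large $q$,
$$\ART(q)\leq 1+\frac{1}{q-16}\enspace.$$
\end{theorem}

Hence $\ART(q)=1+1/q+\Theta(1/q^2)$. The exact value remains open, but passing from equal factors to anagrams in Dejean's theorem costs only a bounded number of letters.

\section{An Algorithm}

All three proofs rely on the algorithm in this section. It is the colour-and-erase algorithm of \cite{DJKW}, stated for arbitrary forbidden configurations; see \cite{EP,GMP} for related formulations. Its conclusion, Lemma~\ref{lem:Main}, can also be derived from the Lov\'asz Local Lemma, up to the value of the constant.

Let $V$ be a finite ordered set of \emph{variables}, each with an ordered list of $Q\geq2$ values. A \emph{flaw} $F$ consists of a nonempty set $S_F\subseteq V$, called its \emph{scope}, and a set $A_F$ of assignments of values to $S_F$. It is \emph{present} in a partial assignment $\phi$ if $\phi$ is defined on all of $S_F$ and $\phi|_{S_F}\in A_F$. Its \emph{probability} is $\Pr(F):=|A_F|\,Q^{-|S_F|}$. Fix a finite ordered family of flaws, and consider Algorithm~\ref{alg}.

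\begin{algorithm}[h]
\caption{Assigning values to $V$. The set $X$ holds the unassigned variables.}
\label{alg}
\begin{algorithmic}
\REQUIRE $(c_1,\dots,c_t)\in[Q]^t$
\ENSURE a partial assignment $\phi$ and a record $R$
\STATE $i\gets1$, \ $X\gets V$, \ $\phi\gets$ the empty assignment
\WHILE{$i\leq t$ and $X\neq\varnothing$}
\STATE let $v$ be the first variable in $X$, and remove it from $X$
\STATE let $\phi(v)$ be the $c_i$-th value in the list of $v$
\IF{some flaw is present in $\phi$}
\STATE let $F$ be the first such flaw, and set $R(i)\gets(F,\phi|_{S_F})$
\STATE erase the values on $S_F$, and add $S_F$ to $X$
\ELSE
\STATE $R(i)\gets\varnothing$
\ENDIF
\STATE $i\gets i+1$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

No flaw is present at the end of any iteration. Indeed, by induction, every flaw that appears during an iteration has $v$ in its scope, and $v$ is then erased. So if the algorithm stops with $X=\varnothing$, then $\phi$ is a full assignment with no flaw present. Otherwise we say that the input \emph{fails}, and in this case the record has $t$ entries.

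\begin{lemma}
\label{lem:Lossless}
The entries $R(1),\dots,R(i-1)$ determine the variable treated in iteration $i$. Moreover, a failing input is determined by its output $(\phi,R)$.
\end{lemma}

\begin{proof}
The set $X$ at the start of iteration $i$ determines $v$. Together with $R(i)$, it determines the next set $X$. This proves the first assertion by induction.

For the second, suppose we know $\phi$ at the end of iteration $i$. If $R(i)=(F,\alpha)$, then restore the values $\alpha$ on $S_F$. We now know $\phi$ just after $v$ received its value, and hence we know $c_i$. Erasing $v$ gives $\phi$ at the start of iteration $i$. Apply this for $i=t,t-1,\dots,1$.
\end{proof}

\begin{lemma}
\label{lem:Main}
Suppose that every scope has size at most $s$, where $s\geq1$, and that for each $v\in V$,
$$s\sum_{F\,:\,v\in S_F}\Pr(F)\leq\frac13\enspace.$$
Then there is an assignment to all of $V$ in which no flaw is present.
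\end{lemma}

\begin{proof}
Let $x:=(1+\frac1s)/Q\leq1$. Give the entry $\varnothing$ weight $1$, and give an entry $(F,\alpha)$ weight $x^{|S_F|}$. The weight of a record is the product of the weights of its entries. Given the earlier entries, the current variable $v$ is known by Lemma~\ref{lem:Lossless}. So the possible next entries have total weight at most
$$1+\sum_{F\,:\,v\in S_F}\Pr(F)\,(Qx)^{|S_F|}\leq1+\frac{e}{3s}\enspace.$$
Hence the records of failing inputs have total weight at most $(1+\frac{e}{3s})^t$. At most $t$ values are erased in $t$ iterations, so each such record has weight at least $x^t$. By Lemma~\ref{lem:Lossless}, the number of failing inputs is at most
$$(Q+1)^{|V|}\left(\frac{1+e/(3s)}{1+1/s}\right)^{t}Q^t\enspace.$$
Since $e<3$, this is less than $Q^t$ for large $t$. Thus some input does not fail.
\end{proof}

\section{Necklace Proof}

We first construct frequencies for the letters, and then round them to a word. Throughout this section $k$ is sufficiently large, implied constants are absolute, and
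$$d:=k+\ceil{130\log k}\leq 2k\enspace.$$

A \emph{pattern} is a function $f:\mathbb{R}\to\{-1,0,1\}$ with \emph{breakpoints} $t_0\leq t_1\leq\dots\leq t_{k+1}$, such that $f$ is constant and nonzero on each interval $(t_i,t_{i+1}]$, and is zero elsewhere. Its \emph{support} is $[t_0,t_{k+1}]$ and its \emph{length} is $t_{k+1}-t_0$.

\begin{lemma}
\label{lem:Densities}
For every positive integer $n$ there are continuous functions $u_1,\dots,u_d:\mathbb{R}\to[0,1]$ with the following property. If $f$ is a pattern with support in $[0,n]$, with length at least $2^{k/5}$, and with $|\int f|\leq2$, then $|\int fu_c|>10k$ for some $c\in[d]$.
\end{lemma}

\begin{proof}
Let $J:=\floor{k/10}$ and $\eps:=2^{-J}$ and $N:=\ceil{\log n}+2$. For $i\geq1$, let $a_i:=1/(4i^2)$.

A \emph{tile of level $i$} is an interval $[2^{i+1}z,2^{i+1}(z+1)]$ with $z\in\mathbb{Z}$. Divide each such tile into $64k$ \emph{cells} of width $2^i/(32k)$. Each cell in the left half of a tile and its translate by $2^i$ are called \emph{partners}. The \emph{tent} of a cell is the continuous function that is $0$ outside the cell, is $1$ at its midpoint, and is linear on each half of the cell. A \emph{bump} is the tent of a cell in the left half of a tile minus the tent of its partner.

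Introduce one variable for each $c\in[d]$ and each bump whose tile has level in $[N+J]$ and meets $[0,n]$. Each variable has the $2^J$ possible values $\eps,2\eps,\dots,1$. Given an assignment, let $y_{c,i}$ be $a_i$ times the sum of these bumps at level $i$, each multiplied by its variable for $c$. Then:
\begin{enumerate}
\item[(a)] $|y_{c,i}|\leq a_i$ everywhere,
\item[(b)] $y_{c,i}$ has integral $0$ over each tile of level $i$, and
\item[(c)] $y_{c,i}$ is Lipschitz with constant $64k\,a_i2^{-i}$.
\end{enumerate}
Let $u_c:=\frac12+\sum_{i=1}^{N+J}y_{c,i}$. Since $\sum_ia_i<\frac12$, this function takes values in $[0,1]$. For $2J\leq j\leq N$, let
$$Y_{c,j}:=\sum_{i=j-J}^{j+J}y_{c,i}\qquad\text{and}\qquad\eta_j:=a_j\,\eps\,2^j\enspace.$$
For such $j$ we have $a_{j-J}\leq4a_j$, and $\eta_j\geq 2^{j/2}/(4j^2)\geq1$ since $k$ is large.

A \emph{$j$-pattern} is a pattern with support in $[0,n]$, with length between $2^{j-3}$ and $2^j$, and whose breakpoints are multiples of $\eps2^j$. The next claim shows that only these patterns, and only the levels close to $j$, need to be considered.

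\begin{claim}
\label{cl:Local}
Let $f$ be as in the statement of the lemma. Then there are an integer $j$ with $2J\leq j\leq N$ and a $j$-pattern $f'$ such that, for every assignment and every $c\in[d]$,
$$\Big|\int fu_c-\int f'\,Y_{c,j}\Big|=\Oh(k^2\eta_j)\enspace.$$
\end{claim}

\begin{proof}
Choose $j$ so that the length of $f$ is in $(2^{j-2},2^{j-1}]$. Then $2J\leq j\leq N$. Obtain $f'$ by rounding each breakpoint of $f$ down to a multiple of $\eps2^j$. This is a $j$-pattern. The constant term of $u_c$ contributes at most $1$ to $|\int fu_c|$.

Consider a level $i<j-J$. By (b), only tiles with a breakpoint in their interior contribute to $\int fy_{c,i}$, and there are at most $k+2$ of them. By (a), these levels contribute at most
$$\sum_{i<j-J}(k+2)\,a_i2^{i+1}=\Oh(k\,a_{j-J}2^{j-J})=\Oh(k\eta_j)\enspace.$$

Next consider a level $i>j+J$. By (c), on the support of $f$ the function $y_{c,i}$ is within $64k\,a_i2^{j-i}$ of the constant $y_{c,i}(t_0)$. Since $|\int f|\leq2$, these levels contribute at most
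$$\sum_{i>j+J}\big(2a_i+64k\,a_i2^{2j-i}\big)\leq1+64k\eta_j\enspace.$$

The remaining levels sum to $Y_{c,j}$. We have $|Y_{c,j}|\leq4(2J+1)a_j$ and $\int|f-f'|\leq2(k+2)\eps2^j$. Hence $|\int(f-f')Y_{c,j}|=\Oh(k^2\eta_j)$. The claim follows since $\eta_j\geq1$.
\end{proof}

For each $j$ with $2J\leq j\leq N$ and each $j$-pattern $f'$, introduce a flaw that is present when
\begin{equation}
\label{eq:Flaw}
\Big|\int f'\,Y_{c,j}\Big|\leq k^3\eta_j\qquad\text{for every }c\in[d]\enspace.
\end{equation}
Its scope consists of the variables whose tile has level between $j-J$ and $j+J$ and meets the support of $f'$.

\begin{claim}
\label{cl:Prob}
Each flaw has probability at most $(k^5\eps)^d$.
\end{claim}

\begin{proof}
The function $f'$ is constant and nonzero on some interval of length at least $2^{j-3}/(k+1)\geq2^j/(16k)$. This interval contains the interior of a cell of level $j$. Since $f'$ has length at most $2^j$, it vanishes on the interior of the partner of this cell. So the integral of $f'$ against the corresponding bump is $\pm2^j/(64k)$.

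Fix $c$, and fix all variables except the one belonging to $c$ and this bump. As that variable runs through its $1/\eps$ values, $\int f'\,Y_{c,j}$ runs through an arithmetic progression with difference $\pm\eta_j/(64k)$. At most $128k^4+1\leq k^5$ of its terms have absolute value at most $k^3\eta_j$. Thus the inequality in \eqref{eq:Flaw} holds for this $c$ with probability at most $k^5\eps$. Distinct values of $c$ use disjoint sets of variables, so these probabilities multiply.
\end{proof}

At each level $i\geq j-J$, the support of a $j$-pattern meets at most $2^{J-1}+2\leq1/\eps$ tiles. So each scope has size at most $d(2J+1)\cdot32k/\eps$, which is at most $s:=k^4/\eps$.

Now fix a variable at level $i$, and count the flaws whose scope contains it. There are at most $2J+1\leq k$ choices for $j$. The breakpoint $t_0$ is a multiple of $\eps2^j$ in an interval of length $2^{i+1}+2^j\leq3\cdot2^j/\eps$, which gives at most $4/\eps^2$ choices. Each of the other $k+1$ breakpoints then has at most $2/\eps$ choices, and there are $2^{k+1}$ choices of signs. So there are at most $k\,4^{k+2}\eps^{-k-3}$ such flaws. By Claim~\ref{cl:Prob}, and since $d\leq2k$ and $\eps\leq2^{-k/11}$, the quantity in Lemma~\ref{lem:Main} is at most
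$$k^5\,4^{k+2}\,k^{5d}\,\eps^{d-k-4}\leq k^{11k}\,2^{-(130\log k-4)k/11}\leq\tfrac13\enspace.$$
Hence some assignment has no flaw present. For this assignment, and for $f$ as in the statement, Claim~\ref{cl:Local} gives $j$ and $c$ with $|\int fu_c|\geq(k^3-\Oh(k^2))\eta_j>10k$.
\end{proof}

To deal with short factors we use the reflected Gray code. For $h\geq2$ and $t\geq1$, let $\gamma_h(t)$ be the largest $i\in[h]$ such that $2^{i-1}$ divides $t$. Starting at the origin of $\{0,1\}^h$ and flipping coordinate $\gamma_h(t)$ at step $t$, one repeatedly traverses a Hamilton cycle of the cube. Thus the vertices reached after $t$ and $t'$ steps coincide if and only if $2^h$ divides $t'-t$. Note also that each value of $\gamma_h$ is taken on exactly one residue class.

Since $g$ is nondecreasing, the following explicit bound implies Theorem~\ref{thm:Necklace}.

\begin{theorem}
For all sufficiently large $k$,
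$$g(k)\leq k+132\log k\enspace.$$
\end{theorem}

\begin{proof}
Let $h:=\floor{k/3}$ and $b:=\ceil{\log(4d+9)}$. Then $d+1+b\leq k+132\log k$. By K\"onig's Lemma, it is enough to find arbitrarily long words on $d+1+b$ letters with no $k$-splittable factor.

Fix $n$, take $u_1,\dots,u_d$ from Lemma~\ref{lem:Densities}, and let $U_c(t):=\int_0^tu_c$. For $t\in[n]$, let the \emph{block} $B_t$ be the word on $[d]\cup\{\#\}$ that consists of, in this order:
\begin{itemize}
\item the letter $\#$,
\item the two letters $cc$, for each $c=1,\dots,d$ such that $\floor{U_c(t)}-\floor{U_c(t-1)}=1$, and
\item the three letters $3i-2$, $3i-1$, $3i$, where $i=\gamma_h(t)$.
\end{itemize}
Each block has length at most $2d+4$. Let $w:=B_1\cdots B_n$. Obtain $w^*$ from $w$ by inserting, after the $r$-th letter for each $r$, the $\gamma_b(r)$-th letter of a new alphabet of size $b$.

Suppose that $w^*$ has a $k$-splittable factor. Every letter occurs an even number of times in this factor. In particular it has even length $2m$, and exactly $m$ of its letters are new. These new letters describe a closed walk along the Gray code, so $m\geq2^b>4d+8$. Deleting them leaves a $k$-splittable factor $v$ of $w$ of length $m$. Say $v$ starts in $B_t$ and ends in $B_{t'}$. Then $t'\geq t+2$.

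We first show that $v$ spans many blocks. Let $\Gamma_\tau\in\{0,1\}^h$ be the vertex reached after $\tau$ steps of the Gray code. For a prefix $P$ of $w$, define $\mu(P)\in\{0,1\}^h$ by letting its $i$-th coordinate be the majority among the parities of the numbers of occurrences of $3i-2$, $3i-1$ and $3i$ in $P$. Suppose that $P$ is $B_1\cdots B_{\tau-1}$ followed by a prefix of $B_\tau$. A complete pair $cc$ changes no parity, and a single incomplete pair changes no majority. Hence $\mu(P)\in\{\Gamma_{\tau-1},\Gamma_\tau\}$. Now let $P$ be the prefix of $w$ that precedes $v$. Every letter occurs an even number of times in $v$, so $\mu(P)=\mu(Pv)$. Therefore $t'-t$ is congruent to $-1$, $0$ or $1$ modulo $2^h$. Since $t'-t\geq2$, it follows that $t'-t\geq2^h-1$.

Fix a splitting of $v$ into signed pieces. For each integer $\tau$ with $t<\tau<t'$, define $f$ on $(\tau-1,\tau]$ to be the sign of the piece containing the letter $\#$ of $B_\tau$. Let $f$ be zero elsewhere. Then $f$ is a pattern with integer breakpoints and with support in $[0,n]$. Its length is at least $2^h-2\geq2^{k/5}$. The signed count of $\#$ in $v$ is zero, and $f$ accounts for all but at most two of these letters. Hence $|\int f|\leq2$.

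Fix $c\in[d]$, and let $N_c(\tau)\leq3$ be the number of occurrences of $c$ in $B_\tau$. The signed count of $c$ in $v$ is zero. Allowing for the two end blocks, and for the at most $k$ blocks that contain a cut,
$$\Big|\sum_{t<\tau<t'}f(\tau)N_c(\tau)\Big|\leq6k+6\enspace.$$
The indices $\tau$ for which $c$ is in the final triple of $B_\tau$ form a residue class or the empty set. Let $\pi_c\in[0,1]$ be its density. Since $0\leq u_c\leq1$, each increment of $\floor{U_c}$ is $0$ or $1$. So for all integers $0\leq\alpha\leq\beta\leq n$,
$$\Big|\sum_{\alpha<\tau\leq\beta}N_c(\tau)-2\int_\alpha^\beta u_c-\pi_c(\beta-\alpha)\Big|\leq3\enspace.$$
Applying this between consecutive breakpoints of $f$ gives
$$2\,\Big|\int fu_c\Big|\leq(6k+6)+3(k+1)+\pi_c\Big|\int f\Big|\leq9k+11\enspace.$$
This holds for every $c\in[d]$, contrary to Lemma~\ref{lem:Densities}. Therefore $w^*$ has no $k$-splittable factor.
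\end{proof}

\section{List Proof}

With lists we cannot prescribe frequencies. Instead we fill the positions in stages, reserving sparser and sparser sets of positions for longer and longer factors, as in the construction of Toeplitz words. Let $\|\cdot\|$ denote the sum of the absolute values of the coordinates of a vector. We need the following estimate.

\begin{lemma}
\label{lem:Spread}
For each integer $D\geq1$ there is a constant $C_D$ with the following property. Let $x$ be a word of length $m\geq1$ whose letters are chosen independently and uniformly from lists of size $D+1$. Then for every finitely supported vector $z$ and every $\rho\geq1$,
$$\Pr\big(\|\Psi(x)-z\|\leq\rho\big)\leq C_D\,(\rho/\sqrt m)^D\enspace.$$
\end{lemma}

\begin{proof}
A random map from the letters to $\{0,\dots,D\}$ is bijective on a given list with probability $\delta:=(D+1)!/(D+1)^{D+1}$. Fix a map that is bijective on $m'\geq\delta m$ of the lists, and condition on the letters chosen from the other lists. Let $Z_i$ be the number of the $m'$ remaining choices that are mapped to $i$. Then $(Z_0,\dots,Z_D)$ is multinomial with equal cell probabilities. By Stirling's formula, it takes each value with probability $\Oh(m^{-D/2})$, where the implied constant depends on $D$. The event in question confines each of $Z_1,\dots,Z_D$ to a fixed interval of length $2\rho$, and these coordinates determine $Z_0$. This leaves at most $(3\rho)^D$ values.
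\end{proof}

For an interval $I$ of positions in a word, write $\Psi(I)$ for the Parikh vector of the corresponding factor. A \emph{pair of length $\ell$} consists of two intervals $I$ and $I+p$ of positions, where $|I|=\ell\geq1$ and $\ell\leq p\leq\ell^3$. Theorem~\ref{thm:List} is the case $p=\ell$ of the next result, whose full strength is used in Section~\ref{sec:Threshold}.

\begin{theorem}
\label{thm:Robust}
There is a constant $q_0$ such that, from any lists $L_1,\dots,L_n$ of size at least $q_0$, one can choose a word in which every pair of length $\ell$ satisfies
\begin{equation}
\label{eq:Far}
\|\Psi(I)-\Psi(I+p)\|\geq\ell^{1/20}\enspace.
\end{equation}
\end{theorem}

\begin{proof}
Let $D:=256$. Let $\Lambda$ be a sufficiently large integer constant, and let $q_0:=2\Lambda^4+D+1$. Define $\Lambda_0:=\Lambda$ and $\Lambda_{j+1}:=\Lambda_j^2$.

First greedily fill the positions not divisible by $\Lambda$, so that any two at distance at most $\Lambda^4$ receive different letters. For each position divisible by $\Lambda$, reduce its list to $D+1$ letters, none of which has been used within distance $\Lambda^4$. A pair of length $\ell<\Lambda^{5/4}$ spans at most $\ell+\ell^3\leq\Lambda^4$ positions, and at least $\ell$ of its $2\ell$ positions have been filled. However the word is completed, each of these carries a letter that occurs nowhere else in the pair. So \eqref{eq:Far} will hold for these pairs.

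We now perform stages $j=0,1,2,\dots$. In stage $j$ we fill the set $V_j$ of positions that are divisible by $\Lambda_j$ but not by $\Lambda_{j+1}$. This stage is responsible for the pairs with
$$\Lambda_j^{5/4}\leq\ell<\Lambda_j^{5/2}=\Lambda_{j+1}^{5/4}\enspace.$$
Let $\Psi_j(I)$ count only the letters at those positions of $I$ that are not divisible by $\Lambda_{j+1}$. For each such pair, introduce a flaw with scope $V_j\cap(I\cup(I+p))$ that is present when
$$\|\Psi_j(I)-\Psi_j(I+p)\|\leq\rho:=\frac{2\ell}{\Lambda_j^2}+2+\ell^{1/20}\enspace.$$
Let $m:=|V_j\cap I|$. Then $m\geq\ell/\Lambda_j-\ell/\Lambda_j^2-2\geq\ell/(4\Lambda_j)$, and so
$$\frac{\rho}{\sqrt m}\leq4\,\ell^{1/2}\Lambda_j^{-3/2}+6\,\ell^{-9/20}\Lambda_j^{1/2}\leq4\Lambda_j^{-1/4}+6\Lambda_j^{-1/16}\leq10\Lambda_j^{-1/16}\enspace.$$
Condition on the letters in $V_j\cap(I+p)$ and apply Lemma~\ref{lem:Spread}. This shows that the flaw has probability at most $C_D10^D\Lambda_j^{-16}$.

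Each position is in at most $2\ell^4$ pairs of length $\ell$, and hence in the scope of at most $2\Lambda_j^{25/2}$ flaws. Each scope has size at most $s:=2\Lambda_j^{5/2}$. So the quantity in Lemma~\ref{lem:Main} is at most $4C_D10^D/\Lambda_j\leq\frac13$, and $V_j$ can be filled with no flaw present.

At most $2\ell/\Lambda_j^2+2$ positions of the pair are left for later stages. Each of them changes the norm by at most $1$. Hence \eqref{eq:Far} holds for this pair, whatever choices are made later. Only finitely many stages are needed, which completes the proof.
\end{proof}

\section{Threshold Proof}
\label{sec:Threshold}

We interleave five periodic words, which take care of factors of length up to about $q^2$, with a sixth word that encodes the word from Theorem~\ref{thm:Robust}. We repeatedly use the following observation. Consider the periodic word $12\cdots n\,12\cdots n\cdots$. If the length of a factor is not divisible by $n$, then its Parikh vector determines its starting position modulo $n$, because the letters with the larger count form a proper nonempty cyclic interval.

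\begin{proof}[Proof of Theorem~\ref{thm:Threshold}]
Let $m:=\floor{(q-11)/6}$, so that $6m\geq q-16$. By Theorem~\ref{thm:Robust} and K\"onig's Lemma, there is an infinite word $x=x_1x_2\cdots$ on $[q_0]$ in which every pair satisfies \eqref{eq:Far}. We may assume that $m$ is much larger than $q_0$.

We define six infinite words, called \emph{streams}, on disjoint alphabets. For $0\leq i\leq4$, stream $i$ cycles periodically through $n_i$ distinct letters, where
$$(n_0,\dots,n_4):=(m+3,\ m,\ m+1,\ m+2,\ m+4)\enspace.$$
Let $E:=12\cdots(m+1)$, and let $E_c$ be $E$ with the letter $c$ deleted. Stream $5$ is
$$(EE_{x_1})(EE_{x_2})(EE_{x_3})\cdots\enspace.$$
Call the bracketed words its \emph{blocks}. Two equal letters in stream $5$ are at distance $m$, $m+1$, or at least $2m$.

Let $w$ be the word whose letter at position $6t+i$ is letter number $t$ of stream $i$, counting from $0$. It uses $6m+11\leq q$ letters. We show that if $|I|=\ell\leq p$ and $\Psi(I)=\Psi(I+p)$ in $w$, then $p\geq6m\ell$. The exponent $1+\ell/p$ is then at most $1+\frac1{6m}$, and the theorem follows.

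Suppose on the contrary that $p<6m\ell$. For each $i$, the intervals $I$ and $I+p$ contain factors of stream $i$ that have the same Parikh vector. Let $\ell_i$ be their length, and let $p_i$ be the distance between their starting positions in stream $i$. Then
$$\ell_i\in\{\floor{\ell/6},\ceil{\ell/6}\},\qquad p_i\in\{\floor{p/6},\ceil{p/6}\},\qquad p_i\leq m\ell\enspace.$$
Applying the observation to the sequence of stream numbers, and to the periodic streams, gives:
\begin{enumerate}
\item[(i)] if $6\nmid\ell$, then $6\mid p$ and $p_i=p/6$ for every $i$;
\item[(ii)] if $i\leq4$ and $n_i\nmid\ell_i$, then $n_i\mid p_i$.
\end{enumerate}
Any two of the $n_i$ have greatest common divisor at most $4$. So a positive common multiple of two of them is at least $m^2/4$, and a positive common multiple of three of them is at least $m^3/64$.

\medskip
\textbf{Case 1.} $\ell\leq5$: If $\ell=1$, then $p/6\geq m$ by (i), because equal letters in any stream are at distance at least $m$. This is a contradiction.

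Now let $\ell\geq2$. If $I$ meets two periodic streams, then (i) and (ii) give $p/6\geq m^2/4>m\ell$, a contradiction. Otherwise $\ell=2$, and $I$ meets stream $5$ and one of streams $0$ and $4$. Since $p/6<2m$, it follows from (i) and (ii) that $p_5=p/6\in\{m+3,m+4\}$. But stream $5$ has no equal letters at these distances.

\medskip
\textbf{Case 2.} $6\leq\ell\leq m^2/100$: Here $1\leq\ell_i<m^2/4$ and $1\leq p_i\leq m^3/100$ for each $i$. So each value of $\ell_i$ is divisible by at most one of $n_0,\dots,n_4$, and each value of $p_i$ by at most two of them.

If $6\nmid\ell$, then (ii) applies to at least three periodic streams. By (i), their periods all divide $p/6$, a contradiction.

Thus $6\mid\ell$, and (ii) applies to at least four periodic streams. Let $t:=\floor{p/6}$. Then two periods $n<n'$ divide $t$, and two other periods divide $t+1$. Let $\nu$ be either of the latter. Since $\gcd(n,n')$ divides $n'-n$, we can write $(n'-n)t=\lambda nn'$ for an integer $\lambda$ with $1\leq\lambda\leq4m/100$. Reducing this equation modulo $\nu$ gives
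$$\lambda(\nu-n)(n'-\nu)\equiv n'-n\pmod{\nu}\enspace.$$
The two sides differ by at most $16\lambda+4<m\leq\nu$, so they are equal. Hence $\alpha:=\nu-n$ and $\beta:=n'-\nu$ are positive and satisfy $\lambda\alpha\beta=\alpha+\beta$. So each of $\alpha$ and $\beta$ divides the other, and $\nu=(n+n')/2$. This cannot hold for both choices of $\nu$.

\medskip
\textbf{Case 3.} $\ell>m^2/100$: The blocks of stream $5$ have length $2m+1$. Let $r:=\floor{\ell_5/(2m+1)}-1$. Since $m$ is large,
$$r\geq\frac{\ell}{13m}\geq\frac{m}{1300}\qquad\text{and}\qquad r^3\geq\frac{\ell^3}{(13m)^3}\geq\ell\enspace.$$
Each of our two factors of stream $5$ contains $r$ consecutive whole blocks. These correspond to disjoint factors $x'$ and $x''$ of $x$ of length $r$. Their starting positions in $x$ differ by at most $(p_5+\ell_5)/(2m+1)\leq\ell\leq r^3$. So \eqref{eq:Far} gives $\|\Psi(x')-\Psi(x'')\|\geq r^{1/20}$.

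Outside its $r$ blocks, each factor of stream $5$ consists of a prefix and a suffix of total length at most $4m+1$. Together these contain each letter at most $6$ times. Inside the $r$ blocks, the number of occurrences of a letter $c$ is $2r$ minus the number of occurrences of $c$ in $x'$, respectively $x''$. Hence $\Psi(x')$ and $\Psi(x'')$ differ by at most $6$ in each of their $q_0$ coordinates. Thus $r^{1/20}\leq6q_0$, which is false for large $m$.
\end{proof}

\section{Open problems}

Several quantitative questions remain.

\begin{itemize}
\item Is $g(k)-k$ bounded? In our proof, parity excludes factors of length up to $2^{\Theta(k)}$, while the count in Lemma~\ref{lem:Densities} loses a factor of $k^{\Theta(k)}$. Most of the additional letters pay for this gap.

\item What is $g(2)$? We have made no attempt to obtain good bounds for small $k$.

\item What is the least possible $q_0$ in Theorem~\ref{thm:List}? In particular, do lists of size four suffice?

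\item For large $q$ we now know that $3\leq q-1/(\ART(q)-1)\leq16$. Is this quantity eventually equal to $3$, as proposed in \cite{SS}, or to $4$, as proposed in \cite{PS}?
\end{itemize}

\end{document}
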